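\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\C{\mathbb{C}}\def\E{\mathbb{E}}\def\P{\mathbb{P}}\def\Q{\mathbb{Q}}\def\R{\mathbb{R}}
\def\EQ{\mathbb{E}_{\mathbb{Q}}}
\def\Bc{\mathcal{B}}\def\Dc{\mathcal{D}}\def\Fc{\mathcal{F}}\def\Gc{\mathcal{G}}
\def\Hc{\mathcal{H}}\def\Kc{\mathcal{K}}\def\Nc{\mathcal{N}}\def\Rc{\mathcal{R}}\def\Vc{\mathcal{V}}
\def\d{{\rm d}}\def\i{{\rm i}}\def\1{\mathbf{1}}
\def\sI{\mathsf{I}}\def\sV{\mathsf{V}}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Mean-Field Belavkin Equation for All Times:\\ Product Filters, Area Law and Purification}
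\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $N$ quantum particles in mean-field interaction, each under continuous diffusive measurement. The McKean--Vlasov approximation of their conditional state has been derived for chaotic data on bounded time intervals, and it can fail for large times. We replace the Hartree potential by the averaged measurement record. The interaction then cancels exactly from the comparison with the $N$-body state. For finite-level particles and informationally complete measurements, however weak, we prove three results, valid for every two-body interaction, initial state and bounded feedback. Fixed marginals are within $O(e^{-ct}+N^{-1/2})$ of an explicit product filter at all times. After a time $O(\log N)$, the entanglement entropy, maximized over all bipartitions, has expectation bounded independently of $N$. The full state purifies at an exponential rate independent of $N$. These systems therefore have no measurement-induced transition to a volume-law or mixed phase. We also treat inefficient detectors. In infinite dimension, for interactions acting through the measured observables, we justify the product filter up to times $o(N)$.
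\end{abstract}

\section{Introduction}

This paper deals with the long time behaviour of a large quantum system under continuous observation. The system is made of $N\geq2$ particles, each with state space $\Hc$, and its Hamiltonian on $\Hc^{\otimes N}$ has the mean-field form
\[
H_N=\sum_{j=1}^N h_j+\frac1N\sum_{1\leq j<k\leq N}V_{jk}.
\]
Every particle is coupled to its own detectors through operators $L_a$, where $a$ labels the measurement channels. The measured observables are $X_a=L_a+L_a^*$. For $\nu=(j,a)$, we write $L_\nu$ and $X_\nu$ for these operators acting on particle $j$. With the notation $\av{O}_t=\Tr(\rho_tO)$, the record $Y$ and the conditional state $\rho_t$ obey Belavkin's equation \cite{belavkin}
\begin{equation}\label{eq:belavkin}
\begin{aligned}
\d\rho_t&=-\i[H_N,\rho_t]\d t+\sum_\nu\Big(L_\nu\rho_tL_\nu^*-\frac12\{L_\nu^*L_\nu,\rho_t\}\Big)\d t\\
&\quad+\sum_\nu\big(L_\nu\rho_t+\rho_tL_\nu^*-\av{X_\nu}_t\rho_t\big)\d W_\nu,
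\qquad \d Y_\nu=\av{X_\nu}_t\d t+\d W_\nu,
\end{aligned}
\end{equation}
where the $W_\nu$ are independent Brownian motions.

Feedback control requires this state in real time, while its dimension grows exponentially with $N$. For closed systems the classical remedy is the Hartree approximation, see \cite{spohn,pickl,kp}. Kolokoltsov \cite{kol21,kol22} found its analogue for \eqref{eq:belavkin}, which consists of independent one-particle filters of McKean--Vlasov type. De Bouard, Guo and H\'erouard \cite{bgh}, whose work is our starting point, derived it for $\Hc=L^2(\R^3)$; see also \cite{kol26}. In finite dimension, Guo \cite{guo} treated mixed states, inefficient detectors and symmetric chaotic data, with the rate $N^{-1/2}$ for faithful product states. Kar \cite{kar} studied the fluctuations and bounded exponential moments of the number of excitations.

These results concern a bounded time interval and an asymptotically factorized initial state. In control problems one would rather stabilize an unknown state over a long time \cite{cag,caal}. For the McKean--Vlasov filter the restriction on time cannot be removed in general (Appendix \ref{app:failure}).

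For large times it is not even clear that $\rho_t$ has a simple description, since the interaction keeps creating entanglement while the measurement removes it. In many models, including all-to-all circuits, the physics literature finds a measurement-induced phase transition \cite{lcf,srn,gh,nrsr}. Below a critical measurement rate the entanglement entropy is proportional to $N$, and a mixed state needs a time exponential in $N$ to purify. Monitored long-range Hamiltonians have been investigated by spin-wave approximations and numerics \cite{ldtf}. On the rigorous side, exponential purification is known for a fixed system \cite{mk,bfpp,bagg}, and the dependence of the rate on the size of the system is raised as a question in \cite{bagg}.

We settle these questions for mean-field systems of finite-level particles under informationally complete measurement. At every positive measurement rate and from every initial state, the conditional state approaches an explicit product state up to a bounded number of excitations, and stays there. It satisfies an area law, and it purifies at a rate independent of $N$. No smallness of the interaction and no stability of the Hartree dynamics are assumed.

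The proofs rest on a different one-particle filter, in which the mean field is replaced by the raw averaged record of the other particles. The It\^o correction between this record and the $N$-body state reproduces the interaction as an operator, so the interaction cancels exactly in Pickl's indicator \cite{pickl}. The underlying algebra is known in physics: it allows one to simulate an interaction by measurement and feedback \cite{hofmann,ktm}. Here it is used to compare two conditional states. The remaining dissipative term is the one responsible for the growth of fidelity between two filters in \cite{dksa}.

\section{Preliminaries and main results}

Let $\Hc$ be a separable complex Hilbert space, with norm $|\cdot|$ and scalar product $(\cdot,\cdot)$ linear in the second variable. The operator, Hilbert--Schmidt and trace norms are $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$. We set
\[
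\Dc_LO=L^*OL-\tfrac12\{L^*L,O\},\qquad \Dc_L^*\rho=L\rho L^*-\tfrac12\{L^*L,\rho\}.
\]
The marginal of $\rho$ on $J\subset\{1,\dots,N\}$ is $\rho^J$. The entropy and the relative entropy are $S(\rho)=-\Tr\rho\log\rho$ and $D(\rho\|\gamma)=\Tr\rho(\log\rho-\log\gamma)$.

There are at most countably many channels, and $\sum_a(L_a^*L_a+L_aL_a^*)$ is bounded. The interaction $V$ is bounded, self-adjoint and symmetric under exchange of the two particles. We allow $h_j=h+v_j(t)$, where $h$ is self-adjoint and the $v_j$ are uniformly bounded self-adjoint operators on $\Hc$, progressively measurable with respect to the whole record. This includes centralized feedback.

We use the standard linear construction of \eqref{eq:belavkin}, see \cite{bh}. Let the $Y_\nu$ be independent Brownian motions under a probability $\Q$, with natural filtration $(\Fc_t)$, and consider the equation, in mild form if $h$ is unbounded,
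\begin{equation}\label{eq:linear}
\d\chi=G\chi\,\d t+\sum_\nu L_\nu\chi\,\d Y_\nu,\qquad G=-\i H_N-\frac12\sum_\nu L_\nu^*L_\nu .
\end{equation}
Given $\rho_0=\sum_k\pi_k|\psi_k\rangle\langle\psi_k|$, let $\chi_k$ be the solution issued from $\psi_k$ and $\hat\rho_t=\sum_k\pi_k|\chi_k(t)\rangle\langle\chi_k(t)|$. Then $\Tr\hat\rho_t$ is a positive martingale. Under the probability $\P=\Tr\hat\rho_t\cdot\Q$ on $\Fc_t$, the state $\rho_t=\hat\rho_t/\Tr\hat\rho_t$ solves \eqref{eq:belavkin}. We write $\E$ for the expectation under $\P$. Solutions of \eqref{eq:linear} may carry an additional tensor factor on which nothing acts. Purifying $\rho_0$, we can therefore write $\av{O}_t=(\chi,O\chi)/|\chi|^2$ and $\P=|\chi|^2\Q$ with a single solution $\chi$.

Our first assumption says that the particles interact through measured observables.
\begin{itemize}
\item[(A)] $V=\sum_aB_a\otimes X_a$, with $B_a$ self-adjoint and $\beta:=\|\sum_aB_a^2\|<\infty$.
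\end{itemize}
The Hartree potential is then $\sum_aB_a\E\av{X_a}$. We replace $\E\av{X_a}\d t$ by the increment of
\[
Z_{j,a}=\frac1N\sum_{k\neq j}Y_{k,a},
\]
in the Stratonovich sense. With $\epsilon=(N-1)/N^2$, the filter of particle $j$ is thus the solution of
\begin{equation}\label{eq:filter}
\d u_j=\Big(-\i h_j-\frac12\sum_a(L_a^*L_a+\epsilon B_a^2)\Big)u_j\,\d t+\sum_aL_au_j\,\d Y_{j,a}-\i\sum_aB_au_j\,\d Z_{j,a},
\end{equation}
where $u_j(0)$ is any unit vector. These are $N$ linear equations on $\Hc$, driven by the observed record. Each $|u_j|^2$ is a stochastic exponential and never vanishes, so we can define
\[
\phi_j=\frac{u_j}{|u_j|},\quad p_j=|\phi_j\rangle\langle\phi_j|,\quad q_j=\1-p_j,\quad \Nc=\sum_{j=1}^Nq_j,\quad I_j(t)=\E\av{q_j}_t .
\]
The operator $\Nc$ counts the excitations, and $I_j$ is Pickl's indicator. Since $\|\rho-P\|_1^2\leq4(1-\Tr\rho P)$ for a rank one projector $P$,
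\begin{equation}\label{eq:trace}
\E\Big\|\rho_t^J-\bigotimes_{j\in J}p_j(t)\Big\|_1^2\leq4\sum_{j\in J}I_j(t).
\end{equation}

The first result holds in any dimension. The error grows linearly in time, so a product state is correctly described up to times $o(N)$.

\begin{theorem}\label{thm:linear}
Assume {\rm(A)}. Then $I_j(t)\leq I_j(0)+\beta t/N$ for all $j$ and all $t\geq0$.
\end{theorem}

For example, let $\Hc=L^2(\R^3)$ and $h=-\Delta$. Let $f,g\in L^2(\R^3)$ be real and even, and let $(e_a)$ be a real orthonormal basis. The multiplication operators $L_a=\frac12g\star e_a$ describe the imaging of each particle with resolution function $g$. The potential $V=(f\star g)(x-y)$ satisfies (A) with $B_a=f\star e_a$ and $\beta=|f|^2$.

In the remaining statements $\Hc=\C^d$ and there is a finite number $m$ of channels. The constants $C,c>0$ may depend on $d$, on the fixed operators of the model and on the bound on $\|h_j\|$. They never depend on $N$, $t$, $\rho_0$, $u_j(0)$ or the feedback law. The main assumption is informational completeness:
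\begin{itemize}
\item[(C)] The matrices $\1,X_1,\dots,X_m$ span the Hermitian $d\times d$ matrices.
\end{itemize}
For qubits one may take $L_a=\ell\sigma^a$, $a=x,y,z$, with $\ell>0$ arbitrarily small. Under (C), every interaction is of the form (A) up to one-particle terms, which we absorb in $h_j$. Thus $V$ is arbitrary in the next three theorems.

\begin{theorem}\label{thm:uniform}
Assume {\rm(C)}. There exist $\kappa,\alpha,c,C>0$ such that, for every initial state and all $t\geq0$,
\[
I_j(t)\leq e^{-\kappa t}I_j(0)+\frac{\beta}{\kappa N},\qquad \log\E\av{e^{\alpha\Nc}}_t\leq C(1+Ne^{-ct}).
\]
\end{theorem}

A bounded number of excitations is still compatible with an entropy of order $\log N$, and with a state that remains mixed. The following two theorems, which are our main results, exclude both.

\begin{theorem}[Area law]\label{thm:area}
Assume {\rm(C)}. There exists $C>0$ such that, for every initial state and all $t\geq C\log N$,
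\[
\E\Big[\max_{J\subset\{1,\dots,N\}}S(\rho_t^J)\Big]\leq C .
\]
If $\rho_0$ is a pure product state, this holds for all $t\geq0$.
\end{theorem}

\begin{theorem}[Purification]\label{thm:purif}
Assume {\rm(C)}. There exist $c,C>0$ such that, for every initial state and all $t\geq0$,
\[
\E\sqrt{1-\Tr\rho_t^2}\leq CNe^{-ct}.
\]
\end{theorem}

\begin{remark}
The purification time $\log N$ is optimal. Take $V=0$, no feedback and $\rho_0=\1/d^N$. The process $\log\det\rho_t^{\{1\}}$ has bounded drift, so $\E\det\rho_t^{\{1\}}\geq ce^{-Ct}$ by Jensen's inequality. The particles are independent and $\Tr\rho^2\leq1-\det\rho$, whence $\E\Tr\rho_t^2\leq(1-ce^{-Ct})^N$.
\end{remark}

The area law does not always require (C). In particular it holds for the mean-field Ising model in a transverse field, observed through a single channel.

\begin{proposition}\label{prop:ising}
Let $d=2$, $h_j=\omega\sigma^x/2$, $V=\lambda\sigma^z\otimes\sigma^z$ and $L=\ell\sigma^z/2$, with $\omega,\ell>0$ and $\lambda\in\R$. Then $I_j(t)\leq C(e^{-ct}I_j(0)+1/N)$, and the conclusions of Theorem \ref{thm:area} hold.
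\end{proposition}

Finally, suppose that each particle is also subject to an unobserved Lindblad generator $\Kc$, so that $\sum_j\Kc_j\rho_t\,\d t$ is added to \eqref{eq:belavkin}, and likewise for $\hat\rho_t$. The filter becomes $\gamma_j=\hat\gamma_j/\Tr\hat\gamma_j$, where $\hat\gamma_j(0)=\1/d$ and, with $\Bc=\epsilon\sum_a\Dc_{B_a}$,
\begin{equation}\label{eq:mixed}
\begin{aligned}
\d\hat\gamma_j&=\Big(-\i[h_j,\hat\gamma_j]+\sum_a\Dc^*_{L_a}\hat\gamma_j+\Bc\hat\gamma_j+\Kc\hat\gamma_j\Big)\d t\\
&\quad+\sum_a(L_a\hat\gamma_j+\hat\gamma_jL_a^*)\d Y_{j,a}-\i\sum_a[B_a,\hat\gamma_j]\d Z_{j,a}.
\end{aligned}
\end{equation}
Let $\Rc\gamma=(\Tr\gamma)\1/d-\gamma$ be the depolarizing generator.

\begin{theorem}\label{thm:mixed}
Assume {\rm(A)}, and that $\Kc-\delta\Rc$ is a Lindblad generator for some $\delta>0$. Then, for every initial state and all $t\geq0$,
\[
\E D\Big(\rho_t\Big\|\bigotimes_{j=1}^N\gamma_j(t)\Big)\leq Ne^{-\delta t}\log d+C .
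\]
\end{theorem}

This relative entropy dominates the mutual information across every bipartition, as well as $\frac12\sum_j\|\rho_t^{\{j\}}-\gamma_j\|_1^2$. Detectors of efficiency $\eta<1$ correspond to $\Kc=(\eta^{-1}-1)\sum_a\Dc^*_{L_a}$. The hypothesis on $\Kc$ then holds as soon as $\1$ and the $L_a$ span all matrices.

\begin{remark}
Some hypothesis on the measurement is necessary: if the $L_a$ are skew-adjoint, then $\Tr\rho_t^2$ is constant in \eqref{eq:belavkin}. We do not claim that (C) is the weakest one. In infinite dimension we prove only Theorem \ref{thm:linear}. Because of (A), it does not contain the finite-time theorem of \cite{bgh}.
\end{remark}

Section \ref{sec:filter} establishes the cancellation and proves Theorems \ref{thm:linear} and \ref{thm:uniform}. In Section \ref{sec:area} we show that the excitations occupy few modes, which gives the area law. Section \ref{sec:purif} treats purification, and Section \ref{sec:mixed} inefficient detection. Two deterministic lemmas and two qubit examples, including Proposition \ref{prop:ising}, are left to the appendices.

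\section{Mean-field filter}\label{sec:filter}

If $h$ is unbounded, we work in the interaction picture. This removes $h$ and conjugates the other operators by a unitary group, which preserves (A) and $\beta$. All coefficients are then bounded and It\^o's formula applies. Throughout the paper, bounds on the drift of a nonnegative process are turned into bounds on its expectation by localization and Fatou's lemma.

\subsection{Cancellation of the interaction}

For an adapted operator-valued It\^o process, written $\d O=O^0\d t+\sum_\nu O^\nu\d Y_\nu$, define
\[
\Gc O=O^0+\i[H_N,O]+\sum_\nu\big(\Dc_{L_\nu}O+O^\nu L_\nu+L_\nu^*O^\nu\big),\qquad \partial_\nu O=O^\nu+[O,L_\nu].
\]
These are record-dependent versions of the Evans--Hudson structure maps \cite{partha}. Scalar processes are viewed as multiples of $\1$. We say that a vector-valued process $\zeta$ has \emph{sources} $(r,s)$ if
\[
\d\zeta=\Big(G\zeta+r-\sum_\nu L_\nu^*s_\nu\Big)\d t+\sum_\nu(L_\nu\zeta+s_\nu)\d Y_\nu .
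\]

\begin{lemma}\label{lem:calc}
\begin{enumerate}
\item If $\zeta$ has sources $(r,s)$, the $\Q$-drift of $|\zeta|^2$ is $2\,{\rm Re}(\zeta,r)+\sum_\nu|s_\nu|^2$, and $O\zeta$ has sources
\[
r'=Or+\Gc(O)\zeta+\sum_\nu(\partial_\nu O^*)^*s_\nu,\qquad s'_\nu=Os_\nu+\partial_\nu(O)\zeta .
\]
\item Each $\partial_\nu$ is a derivation, and $\Gc(O\tilde O)=\Gc(O)\tilde O+O\Gc(\tilde O)+\sum_\nu(\partial_\nu O^*)^*\partial_\nu\tilde O$.
\item If $\chi$ solves \eqref{eq:linear}, the $\Q$-drift of $(\chi,O\chi)$ is $(\chi,\Gc(O)\chi)$. Moreover,
\begin{equation}\label{eq:ito}
\d\av{O}=\av{\Gc O}\d t+\sum_\nu\big(\av{O^\nu+OL_\nu+L_\nu^*O}-\av{O}\av{X_\nu}\big)\d W_\nu .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The first and third points follow from It\^o's formula, from $G+G^*=-\sum_\nu L_\nu^*L_\nu$ and from
\[
\i[H_N,O]+\sum_\nu\Dc_{L_\nu}O=G^*O+OG+\sum_\nu L_\nu^*OL_\nu=[O,G]+\sum_\nu L_\nu^*[O,L_\nu].
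\]
For the second, compare the sources of $(O\tilde O)\chi$ and $O(\tilde O\chi)$, where $\chi$ is an arbitrary solution of \eqref{eq:linear}.
\end{proof}

We say that $O$ is \emph{attached to particle $j$} if it acts on this particle only and
\[
O^{k,a}=-\frac{\i}{N}[B_a,O]\qquad\text{for all }k\neq j\text{ and all }a.
\]

\begin{lemma}\label{lem:cancel}
If $O$ is attached to particle $j$, then $\Gc O$ and all the $\partial_\nu O$ act on particle $j$ only, and
\begin{equation}\label{eq:cancel}
\Gc O=O^0+\i[h_j,O]+\sum_a\big(\Dc_{L_a}O+O^{j,a}L_a+L_a^*O^{j,a}\big).
\end{equation}
\end{lemma}

\begin{proof}
For $k\neq j$, the operator $L_{k,a}$ and its adjoint commute with $O$ and with $O^{k,a}$. The terms of $\Gc O$ that involve particle $k$ therefore add up to
\[
\frac{\i}{N}[V_{jk},O]-\frac{\i}{N}\sum_a[B_a,O]X_{k,a},
\]
which vanishes by (A). The assertion on $\partial_\nu O$ is immediate.
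\end{proof}

Consequently, if $O_j$ is self-adjoint and attached to particle $j$ for each $j\in J$, then $O_J=\prod_{j\in J}O_j$ satisfies
\begin{equation}\label{eq:product}
\Gc O_J=\sum_{j\in J}\Gc(O_j)O_{J\setminus\{j\}}+\sum_{j<k\in J}\ \sum_\nu(\partial_\nu O_j)^*(\partial_\nu O_k)\,O_{J\setminus\{j,k\}}.
\end{equation}
In contrast with the BBGKY hierarchy, no particle outside $J$ appears on the right.

\subsection{Proof of Theorem \ref{thm:linear}}

We drop the index $j$ from $p_j$ and $q_j$, and set $x_a=\Tr(pX_a)$. The operator $|u_j\rangle\langle u_j|$ solves \eqref{eq:mixed} with $\Kc=0$. Dividing by its trace, we find that $p$ is attached to particle $j$, with
\begin{equation}\label{eq:p}
p^{j,a}=L_ap+pL_a^*-x_ap,\qquad p^0=-\i[h_j,p]+\sum_a\big(\Dc^*_{L_a}p-x_ap^{j,a}\big)+\Bc p .
\end{equation}
Expanding the products gives
\[
\Dc^*_{L_a}p+\Dc_{L_a}p+p^{j,a}L_a+L_a^*p^{j,a}-x_ap^{j,a}=(X_a-x_a)p(X_a-x_a)=qX_apX_aq .
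\]
Hence Lemma \ref{lem:cancel} yields, for $k\neq j$,
\begin{equation}\label{eq:q}
\Gc q=-\sum_aqX_apX_aq-\Bc p,\qquad \partial_{j,a}q=-pX_aq,\qquad \partial_{k,a}q=\frac{\i}{N}(qB_ap-pB_aq).
\end{equation}
Since $-\Bc p\leq\frac\epsilon2\{\sum_aB_a^2,p\}\leq\beta/N$, we have $\Gc q\leq\beta/N$. The theorem follows from \eqref{eq:ito}.\hfill$\square$

\subsection{Proof of Theorem \ref{thm:uniform}}

If $v,\phi$ are orthogonal unit vectors, (C) shows that the numbers $(v,X_a\phi)$ cannot all vanish. By compactness, $\sum_a|(v,X_a\phi)|^2\geq\kappa$ for some $\kappa>0$. So \eqref{eq:q} gives
\begin{equation}\label{eq:gap}
\Gc q_j\leq-\kappa q_j+\beta/N,
\end{equation}
which proves the first estimate.

For the second, let $\theta\in(0,1)$, $\alpha=\log(1+\theta)$ and
\[
M=e^{\alpha\Nc}=\prod_j(\1+\theta q_j).
\]
By \eqref{eq:q}, $\partial_\nu q_j$ is off-diagonal with respect to $p_j$ and $q_j$. Multiplying it on both sides by $(\1+\theta q_j)^{-1/2}$ therefore multiplies it by $(1+\theta)^{-1/2}$. We take the Hermitian part of \eqref{eq:product}, add the nonnegative terms $j=k$ to the double sum, and use \eqref{eq:gap}. This gives
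\begin{equation}\label{eq:conj}
M^{-1/2}\Gc(M)M^{-1/2}\leq-\frac{\theta\kappa}{1+\theta}\Nc+\theta\beta+\frac{\theta^2}{2(1+\theta)}\sum_\nu(\partial_\nu\Nc)^*\partial_\nu\Nc .
\end{equation}
Now $\partial_{k,a}\Nc=-p_kX_{k,a}q_k+\frac{\i}{N}(A^*-A)$ with $A=\sum_{j\neq k}p_jB_{j,a}q_j$. The Cauchy--Schwarz inequality gives $A^*A\leq CN\Nc$. The terms of $A$ act on different particles, so $\|[A,A^*]\|\leq CN$. Therefore
\[
\sum_\nu(\partial_\nu\Nc)^*\partial_\nu\Nc\leq C(1+\Nc).
\]
We fix $\theta$ small enough, independently of $N$, and obtain from \eqref{eq:conj}
\begin{equation}\label{eq:lyap}
\Gc M\leq(C-c\Nc)M .
\end{equation}
By Jensen's inequality, $y(t)=\E\av{M}_t$ satisfies $y'\leq Cy-(c/\alpha)y\log y$. Since $\log y(0)\leq\alpha N$, Gronwall's lemma applied to $\log y$ concludes the proof.\hfill$\square$

\medskip
We keep this $\alpha$ and this $M$ in what follows. Note that \eqref{eq:lyap} implies $\Gc M\leq-4M+C$, and hence
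\begin{equation}\label{eq:lyap2}
\E\av{M}_t\leq e^{-4t}\av{M}_0+C .
\end{equation}

\section{Area law}\label{sec:area}

\subsection{Definitions and notations}

In this section we use only (A) and the following consequence of \eqref{eq:gap}. For every square integrable solution of \eqref{eq:linear} started at a time $t_0$, and all $t\geq t_0$,
\begin{equation}\label{eq:stab}
\EQ|q_j\chi|^2(t)\leq Ce^{-\kappa(t-t_0)}\EQ|q_j\chi|^2(t_0)+\frac CN\EQ|\chi|^2(t_0).
\end{equation}

Fix $T>0$, and let $\chi$ be the solution issued from a purification of $\rho_0$. Choose an orthonormal basis $(e_{j,\mu})_\mu$ of $\phi_j(T)^\perp$, and let $b_{j,\mu}=|\phi_j(T)\rangle\langle e_{j,\mu}|$ act on particle $j$. Let $\lambda_1\geq\lambda_2\geq\dots$ be the eigenvalues of the Gram matrix of the $(d-1)N$ vectors $b_{j,\mu}\chi(T)/|\chi(T)|$, completed by zeros. They are the occupation numbers of the excited modes, and their sum is $\av{\Nc}_T$. The following lemma is proved in Appendix \ref{app:tech}.

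\begin{lemma}\label{lem:entropy}
For every $J$, we have $S(\rho_T^J)\leq\log2+2\sum_{k\geq1}\lambda_k\log(k+1)$.
\end{lemma}

\subsection{A low rank estimate}

Old excitations are damped by \eqref{eq:stab}. Recent ones are created through the $m$ averaged records, and so lie close to a space of small dimension. The next proposition makes this precise.

\begin{proposition}\label{prop:rank}
Let $\tau\geq1$ and $t_0=\max(0,T-\tau)$. Suppose that $I_j(t)\leq C_0/N$ for all $j$ and $t\in[t_0,T]$, and that either $T\geq\tau$ or all the $I_j(0)$ vanish. Then, with $C$ depending also on $C_0$, for every integer $n\geq1$,
\[
\E\sum_{k>mn}\lambda_k\leq Ce^{-\kappa\tau}+e^{C\tau}\big(n^{-1}+N^{-1/2}\big).
\]
\end{proposition}

\begin{proof}
Let $t_l=t_0+l(T-t_0)/n$. For $0\leq l<n$ and $a\leq m$, let $\eta_{l,a}$ be the process that vanishes at $t_0$ and has sources
\[
r=0,\qquad s_{k,a'}=N^{-1}\delta_{aa'}1_{[t_l,t_{l+1})}(t)\,\chi\qquad(1\leq k\leq N).
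\]
It vanishes up to time $t_l$. Let $\Vc$ be the span of the $mn$ vectors $\eta_{l,a}(T)$. By the min-max principle and $\P=|\chi|^2\Q$,
\begin{equation}\label{eq:minmax}
\E\sum_{k>mn}\lambda_k\leq\sum_{j,\mu}\EQ\,{\rm dist}\big(b_{j,\mu}\chi(T),\Vc\big)^2 .
\end{equation}
Fix $j$. Write $\chi=\chi'+\chi''$, where $\chi'$ and $\chi''$ solve \eqref{eq:linear} with values $p_j\chi$ and $q_j\chi$ at time $t_0$. By the hypotheses and \eqref{eq:stab},
\begin{equation}\label{eq:old}
\EQ|\chi''(t_0)|^2\leq\frac{C}{N},\qquad \sum_\mu\EQ|b_{j,\mu}\chi''(T)|^2=\EQ|q_j\chi''|^2(T)\leq\frac CN\Big(e^{-\kappa\tau}+\frac1N\Big).
\end{equation}
It remains to approximate $b_{j,\mu}\chi'(T)$.

\emph{Step 1: a weight.} Let $K(t)$ be the propagator of \eqref{eq:filter} from $t_0$ to $t$. It solves $\d K=(\Lambda_0\d t+\sum_\nu\Lambda_\nu\d Y_\nu)K$, where $\Lambda_{j,a}=L_a$, $\Lambda_{k,a}=-\i B_a/N$ for $k\neq j$, and $\Lambda_0$ is the drift matrix in \eqref{eq:filter}. In particular $\|\Lambda_0\|+\sum_\nu\|\Lambda_\nu\|\leq C$. By It\^o's formula, $w=\|K\|_2\|K^{-1}\|_2$ satisfies
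\begin{equation}\label{eq:w}
|w^0|+\sum_\nu|w^\nu|\leq Cw,
\end{equation}
where $w^0,w^\nu$ are its It\^o coefficients. Hence $\|\Gc w\|\leq Cw$, and similarly for the powers of $w$. Since $w\geq1$, every solution $\zeta$ of \eqref{eq:linear} satisfies on $[t_0,T]$
\begin{equation}\label{eq:wmom}
\EQ\big[w^{4}|\zeta|^2\big]\leq\EQ\big[w^{8}|\zeta|^2\big]\leq e^{C\tau}\EQ|\zeta(t_0)|^2 .
\end{equation}

\emph{Step 2: transported annihilation operators.} Let $v$ belong to an $\Fc_{t_0}$-measurable orthonormal basis of $\phi_j(t_0)^\perp$, and set
\[
\hat b=K|\phi_j(t_0)\rangle\langle v|K^{-1}.
\]
Then $\|\hat b\|\leq w$ and $\hat b=p_j\hat bq_j$. Its coefficients are $\hat b^\nu=[\Lambda_\nu,\hat b]$ and $\hat b^0=[\Lambda_0,\hat b]-\sum_\nu[\Lambda_\nu,\hat b]\Lambda_\nu$. So $\hat b$ is attached to particle $j$. In \eqref{eq:cancel} all the terms containing $h_j$ or $L_a$ cancel, and we are left with
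\[
\Gc\hat b=\Bc\hat b,\qquad\partial_{j,a}\hat b=0,\qquad\partial_{k,a}\hat b=-\frac{\i}{N}[B_a,\hat b]\quad(k\neq j).
\]
Let $f_a=\i\Tr(\hat bB_a)$. From $\hat b=p_j\hat bq_j$ we get $(-\i[B_a,\hat b]-f_a)p_j=0$.

\emph{Step 3: the error.} The adapted process
\[
\zeta=\hat b\chi'-\sum_{l,a}f_a(t_l)\eta_{l,a}
\]
vanishes at $t_0$. For $t\in[t_l,t_{l+1})$, put $\Delta_a=f_a(t)-f_a(t_l)$. By Lemma \ref{lem:calc}, the sources of $\zeta$ are $r=\Bc(\hat b)\chi'$, $s_{j,a}=-f_a(t_l)\chi/N$ and, for $k\neq j$,
\[
Ns_{k,a}=\Delta_a\chi+(-\i[B_a,\hat b]-f_a)q_j\chi+\i[B_a,\hat b]\chi''.
\]
Therefore
\begin{equation}\label{eq:sources}
|r|^2+\sum_\nu|s_\nu|^2\leq\frac CN\Big(\sum_a|\Delta_a|^2|\chi|^2+w^2|q_j\chi|^2+w^2|\chi''|^2+\frac{w^2}{N}|\chi|^2\Big).
\end{equation}
Under $\P$, the drift of $f_a$ is bounded by $Cw$ and the density of its quadratic variation by $Cw^2$. The Burkholder--Davis--Gundy inequality and \eqref{eq:wmom} give $\E|\Delta_a|^4\leq e^{C\tau}n^{-2}$, so that $\EQ[w^2|\Delta_a|^2|\chi|^2]\leq e^{C\tau}/n$. Moreover,
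\[
\EQ[w^4|q_j\chi|^2]\leq\big(\EQ[w^8|\chi|^2]\,I_j(t)\big)^{1/2}\leq e^{C\tau}N^{-1/2},\qquad\EQ[w^4|\chi''|^2]\leq e^{C\tau}N^{-1}.
\]
By Lemma \ref{lem:calc} and \eqref{eq:w}, the drift of $|w\zeta|^2$ is at most $Cw^2(|\zeta|^2+|r|^2+\sum_\nu|s_\nu|^2)$. Inserting \eqref{eq:sources} and applying Gronwall's lemma, we obtain
\begin{equation}\label{eq:new}
\EQ\big[w^2\,{\rm dist}(\hat b\chi',\Vc)^2\big](T)\leq\EQ|w\zeta|^2(T)\leq\frac{e^{C\tau}}{N}\big(n^{-1}+N^{-1/2}\big).
\end{equation}

Finally, $K(T)^{-1}b_{j,\mu}K(T)=|\phi_j(t_0)\rangle\langle v'|$ with $v'\perp\phi_j(t_0)$ and $|v'|\leq w(T)$. Thus $b_{j,\mu}$ is a combination of the $d-1$ operators $\hat b(T)$, with coefficients bounded by $w(T)$. Summing \eqref{eq:old} and \eqref{eq:new} over $j$ in \eqref{eq:minmax} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:area}}

If $\rho_0$ is a pure product state, we start the filters from its factors. Then $I_j(0)=0$, and $I_j\leq C_0/N$ at all times by \eqref{eq:stab}. For a general $\rho_0$, this bound holds after time $\kappa^{-1}\log N$. In both cases of the theorem, Proposition \ref{prop:rank} thus applies for all $1\leq\tau\leq\log(dN)$.

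Let $R(n)=\E\sum_{k>n}\lambda_k$. We have $R(0)\leq C_0$, and $R(n)=0$ for $n\geq dN$. For $n\leq dN$ we have $N^{-1/2}\leq Cn^{-1/2}$, and the choice $\tau=\max(1,c'\log n)$ with $c'$ small gives $R(mn)\leq Cn^{-c}$. Hence $R(n)\leq C(1+n)^{-c}$ for all $n$, and
\[
\E\sum_{k\geq1}\lambda_k\log(k+1)=\sum_{n\geq0}R(n)\log\frac{n+2}{n+1}\leq C .
\]
The bound in Lemma \ref{lem:entropy} does not depend on $J$, so the theorem follows.\hfill$\square$

\section{Purification}\label{sec:purif}

We first show that two solutions with few excitations acquire a definite overlap in unit time, uniformly in $N$. We then combine this fact with \eqref{eq:lyap2}.

\subsection{Overlap estimate}

Given unit vectors $\phi_1,\dots,\phi_N$, call an operator $A_j$ on particle $j$ \emph{centered} if $\Tr(p_jA_j)=0$. For $\zeta,\zeta'\in\Hc^{\otimes N}$, define
\[
g(J)=\sup\Big\{\Big|\Big(\zeta',\prod_{j\in J}A_j\,\zeta\Big)\Big|:\ A_j\text{ centered},\ \|A_j\|\leq1\Big\},\qquad g_n^2=\sum_{|J|=n}g(J)^2 .
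\]
Thus $g_0=|(\zeta',\zeta)|$, and $g_n=0$ for $n<0$ or $n>N$. A centered operator satisfies $A_j=q_jA_j+p_jA_jq_j$. With $q_J=\prod_{j\in J}q_j$, this gives
\begin{equation}\label{eq:g}
g(J)\leq\sum_{J'\subset J}|q_{J'}\zeta'|\,|q_{J\setminus J'}\zeta|,\qquad g_n^2\leq2^n\sum_{k=0}^n(\zeta',\Nc^k\zeta')(\zeta,\Nc^{n-k}\zeta).
\end{equation}
The following lemma is proved in Appendix \ref{app:tech}.

\begin{lemma}\label{lem:static}
For all $R,\varepsilon>0$ there is an integer $n$, depending only on $R,\varepsilon,\alpha,d$, with the following property. If $(\zeta,M\zeta)+(\zeta',M\zeta')\leq R$ and $g_0,\dots,g_n\leq1/n$, then $|\zeta||\zeta'|\leq\varepsilon$.
\end{lemma}

\begin{proposition}\label{prop:overlap}
Assume {\rm(C)}. For every $R$ there is $\delta>0$, independent of $N$, of the $u_j(0)$ and of the feedback law, with the following property. If $\chi,\chi'$ solve \eqref{eq:linear} from unit vectors $\psi,\psi'$ such that $(\psi,M\psi)+(\psi',M\psi')\leq R$, then
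\[
\EQ|(\chi'(1),\chi(1))|\geq\delta .
\]
\end{proposition}

\begin{proof}
Suppose that this expectation tends to zero along a sequence of systems, in which $N$ may vary. The pair $\Xi=(\chi\oplus\chi')/\sqrt2$ solves \eqref{eq:linear} with an additional factor $\C^2$. Let $\P$ and $\av{\cdot}$ be associated with $\Xi$, write $\Xi/|\Xi|=\zeta\oplus\zeta'$, and define $g_n(t)$ from $\zeta(t)$, $\zeta'(t)$ and the $\phi_j(t)$. All $L^r$ norms below refer to $\d t\otimes\P$ with $t\in[0,1]$.

By \eqref{eq:lyap2}, $\sup_t\E\av{M}_t$ is bounded. By Jensen's inequality and \eqref{eq:g}, $\av{\Nc}$ and each $g_n$ are then bounded in every $L^r$ with $r<\infty$. Since $(\chi',\chi)$ is a $\Q$-martingale, $\E g_0(t)=\frac12\EQ|(\chi'(t),\chi(t))|$ is nondecreasing. So $g_0\to0$ in $L^2$. We prove by induction that $g_n\to0$ in $L^2$ for all $n$. As in Norris' lemma \cite{norris}, the point is that a small semimartingale has a small martingale part.

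\emph{Step 1: a moving basis.} Let $U_j$ be the unitary propagator of the equation obtained by deleting the $L_a$ from \eqref{eq:filter}. For a fixed basis $(E_\mu)$ of the traceless Hermitian matrices, set
\[
E_{j,\mu}=U_jE_\mu U_j^*-\Tr(p_jU_jE_\mu U_j^*).
\]
These operators are centered, and every centered operator of norm at most one is a combination of them with bounded coefficients. The scalar term has no $\d Y_{k,a}$ component for $k\neq j$. So $E=E_{j,\mu}$ is attached to particle $j$, and
\[
\|\Gc E\|+\|\partial_{j,a}E\|\leq C,\qquad\|\partial_{k,a}E\|\leq C/N\quad(k\neq j).
\]
By \eqref{eq:filter} and \eqref{eq:cancel}, the drift of $(u_j,Eu_j)$ is $(u_j,(\Gc E-\Bc E)u_j)$. Since $(u_j,Eu_j)=0$, we get $|\Tr(p_j\Gc E)|\leq C/N$.

\emph{Step 2: the induction.} Assume that $g_0,\dots,g_n\to0$ in $L^2$. Constants may now depend on $n$. For $|J|=n$ and $\mu=(\mu_j)_{j\in J}$, let
\[
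E_{J,\mu}=\prod_{j\in J}E_{j,\mu_j},\qquad\xi_{J,\mu}=(\zeta',E_{J,\mu}\zeta).
\]
The Euclidean norm of the vector $\xi$ is comparable to $g_n$. Each $\xi_{J,\mu}$ is the average of $E_{J,\mu}$ tensored with a fixed matrix unit of $\C^2$, so \eqref{eq:ito} applies to it.

In \eqref{eq:product}, split $\Gc E_{j,\mu_j}$ and the $\partial_\nu E_{j,\mu_j}$ into a centered operator and a scalar. For $j\neq k$ we have $\sum_\nu\|\partial_\nu E_{j,\mu_j}\|\|\partial_\nu E_{k,\mu_k}\|\leq C/N$. By Step 1, the drift of $\xi_{J,\mu}$ is therefore bounded by
\[
Cg(J)+\frac CN\sum_{j\in J}g(J\setminus\{j\})+\frac CN\sum_{j<k\in J}g(J\setminus\{j,k\}).
\]
A set of size $n-1$ or $n-2$ lies in at most $N^2$ sets of size $n$. So the drift of $\xi$ has norm at most $C(g_n+g_{n-1}+g_{n-2})$. Let $Q$ be the sum of the squared moduli of all the $\d W$ coefficients of $\xi$. It\^o's formula for $t(1-t)|\xi|^2$ gives
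\begin{equation}\label{eq:Q}
\E\int_0^1t(1-t)Q\,\d t\leq C\,\E\int_0^1(g_n^2+g_{n-1}^2+g_{n-2}^2)\,\d t\longrightarrow0 .
\end{equation}

For $\nu=(k,a)$, let $\tilde X_\nu=X_\nu-\Tr(p_kX_a)$. This operator is centered, so $\av{\tilde X_\nu}^2\leq C\av{q_k}$. If $k\notin J$, the coefficient of $\d W_\nu$ in $\d\xi_{J,\mu}$ is
\[
(\zeta',E_{J,\mu}\tilde X_\nu\zeta)-\xi_{J,\mu}\av{\tilde X_\nu}+(\zeta',E_{J,\mu}^\nu\zeta).
\]
The last term is bounded by $CN^{-1}\big(g(J)+\sum_{j\in J}g(J\setminus\{j\})\big)$. By (C), the $\tilde X_{k,a}$ span the centered operators on particle $k$, with bounded coefficients. Summing the squares over $J$, $\mu$, $k\notin J$ and $a$, we find
\[
g_{n+1}^2\leq C\big(Q+(1+\av{\Nc})g_n^2+g_{n-1}^2\big).
\]
By \eqref{eq:Q}, $g_{n+1}\to0$ in measure. Being bounded in $L^4$, it tends to zero in $L^2$.

\emph{Step 3: the contradiction.} Since $\av{M}$ is bounded in $L^1$, Lemma \ref{lem:static} now shows that $|\zeta||\zeta'|\to0$ in measure. On the other hand, by \eqref{eq:ito}, $|\zeta|^2=1-|\zeta'|^2$ is a $\P$-martingale issued from $1/2$. Its coefficients are $(\zeta,\tilde X_\nu\zeta)-|\zeta|^2\av{\tilde X_\nu}$, and the sum of their squares is at most $C\av{\Nc}$. Hence $\E|\zeta(t)|^2|\zeta'(t)|^2\geq\frac14-Ct$ along the whole sequence, which is a contradiction.
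\end{proof}

\subsection{Proof of Theorem \ref{thm:purif}}

We combine a Lyapunov estimate and a local contraction, as in the proof of Harris' theorem by Hairer and Mattingly \cite{hm}. Define $\sI_t,\sV_t\geq0$ by
\[
\sI_t^2=(\Tr\hat\rho_t)^2-\Tr\hat\rho_t^2,\qquad\sV_t^2=\Tr\hat\rho_t\,\Tr(\hat\rho_tM)-\Tr(\hat\rho_t^2M).
\]
Both are homogeneous of degree one in $\hat\rho_t$, and $\sI_t\leq\sV_t$ because $M\geq\1$. The quantity to be estimated is $\EQ\sI_t$. Take a spectral decomposition of $\rho_0$ with $\pi_1\geq\pi_2\geq\dots$, and let $m_k=(\psi_k,M\psi_k)$. Then
\[
\sI_0^2=\sum_{k\neq l}\pi_k\pi_l,\qquad\sV_0^2=\sum_{k\neq l}\pi_k\pi_lm_k .
\]

We start with $\sV_1$. At time $1$, let $x_k=\pi_k(\chi_k,M\chi_k)$ and $y_k=\pi_k|\chi_k|^2$. The diagonal terms cancel in the expansion of $\sV_1^2$, and the Cauchy--Schwarz inequality gives
\[
\sV_1^2\leq2\sum_{k\neq l}x_ky_l\leq2x_1\sum_{l>1}y_l+2\sum_{k>1}x_k\sum_ly_l .
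\]
We have $\EQ y_k=\pi_k$, and $\EQ x_k\leq\pi_k(e^{-4}m_k+C)$ by \eqref{eq:lyap2}. Take square roots, apply the Cauchy--Schwarz inequality to each of the two terms, and use $1-\pi_k\geq1/2$ for $k>1$. This gives
\[
(\EQ\sV_1)^2\leq8\sum_k(1-\pi_k)\EQ x_k\leq8e^{-4}\sV_0^2+C\sI_0^2 .
\]
Hence, for some $C_*\geq1$,
\begin{equation}\label{eq:h1}
\EQ\sV_1\leq\tfrac12\sV_0+C_*\sI_0 .
\end{equation}

We turn to $\sI_1$. At time $1$ we have $(\Tr\hat\rho_1)^2=\sI_1^2+\sum_{k,l}\pi_k\pi_l|(\chi_k,\chi_l)|^2$. Jensen's inequality for the Euclidean norm, with $\EQ\Tr\hat\rho_1=\EQ|\chi_k|^2=1$, yields
\begin{equation}\label{eq:h2}
(\EQ\sI_1)^2\leq\sI_0^2-\sum_{k\neq l}\pi_k\pi_l\big(\EQ|(\chi_k,\chi_l)|\big)^2 .
\end{equation}

Suppose first that $\sV_0\leq4C_*\sI_0$. By Markov's inequality, the pairs $k\neq l$ with $m_k+m_l\leq64C_*^2$ carry at least half of the total weight $\sI_0^2$. Proposition \ref{prop:overlap} with $R=64C_*^2$ and \eqref{eq:h2} then give $\EQ\sI_1\leq(1-\delta^2/4)\sI_0$. Set $\vartheta=\delta^2/(8C_*)$ and $\Phi_t=\sI_t+\vartheta\sV_t$. By \eqref{eq:h1},
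\[
\EQ\Phi_1\leq(1-\delta^2/8)\sI_0+\tfrac12\vartheta\sV_0 .
\]
If instead $\sV_0>4C_*\sI_0$, then \eqref{eq:h1}, \eqref{eq:h2} and $\sI_0\leq\sV_0$ give
\[
\EQ\Phi_1\leq\sI_0+\tfrac34\vartheta\sV_0\leq(1-\vartheta/8)\sI_0+\tfrac78\vartheta\sV_0 .
\]
In both cases $\EQ\Phi_1\leq(1-\vartheta/8)\Phi_0$.

Conditionally on $\Fc_{t_0}$, the evolution after time $t_0$ is of the same type, with other initial data and another feedback law. By homogeneity we can iterate, and $\EQ\Phi_{t_0+n}\leq e^{-cn}\EQ\Phi_{t_0}$ for all integers $n\geq0$. By Theorem \ref{thm:uniform}, $\EQ\Phi_{t_0}\leq2\E\av{M}_{t_0}^{1/2}\leq C$ for $t_0\geq C\log N$. Therefore, for some $C_1\geq1$ and all $t\geq0$,
\[
\EQ\sI_t\leq\min\big(1,CN^{C_1}e^{-ct}\big)\leq\big(CN^{C_1}e^{-ct}\big)^{1/C_1},
\]
which is the required bound.\hfill$\square$

\section{Inefficient detection}\label{sec:mixed}

In this section we prove Theorem \ref{thm:mixed}. Relative entropy with respect to a product of filters, and its contraction under the measurement, were used on bounded time intervals in \cite{guo}. Here the cancellation removes the term responsible for exponential growth. We use the monotonicity and joint convexity of $D$ and the strong subadditivity of $S$, see \cite{op}.

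By variation of constants, the linear equations for $\hat\rho$ and $\hat\gamma_j$ preserve positive definiteness. We may assume that $\rho_0$ is invertible, the general case following by Fatou's lemma under $\Q$. Let $\gamma=\bigotimes_j\gamma_j$ and
\[
F=(\Tr\hat\rho)D(\rho\|\gamma)=-(\Tr\hat\rho)S(\rho)-\sum_j\Tr(\hat\rho\log\gamma_j).
\]

The terms of \eqref{eq:mixed} containing the $B_a$ generate unitary conjugations. Their contribution to $\d\log\gamma_j$ is thus $\Bc(\log\gamma_j)\d t-\i\sum_a[B_a,\log\gamma_j]\d Z_{j,a}$. In particular $\log\gamma_j$ is attached to particle $j$, and the interaction cancels in the drift of $\Tr(\hat\rho\log\gamma_j)$ as in Lemma \ref{lem:cancel}. The Hamiltonian does not contribute to the drift of $(\Tr\hat\rho)S(\rho)$ either. The $\Q$-drift of $F$ is therefore
\begin{equation}\label{eq:driftF}
F^{\rm free}-\sum_j\Tr\big(\hat\rho\,\Bc(\log\gamma_j)\big)\leq F^{\rm free}+\frac CN\Tr\hat\rho\sum_j\|\log\gamma_j\|,
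\end{equation}
where $F^{\rm free}$ is the drift computed at the same point with $V=0$ and $B_a=0$.

We split $F^{\rm free}$ into the contribution of $\delta\Rc$ and the rest. By homogeneity, it suffices to evaluate both at normalized states, and we may freeze the $h_j$. If $\Kc$ is replaced by $\Kc-\delta\Rc$ in the free dynamics, then $\hat\rho$ and $\hat\gamma=\bigotimes_j\hat\gamma_j$ are propagated by the same random completely positive map, which preserves the trace in expectation. By monotonicity,
\[
\EQ F(t)\leq\EQ\Tr\hat\rho_t(\log\hat\rho_t-\log\hat\gamma_t)\leq F(0),
\]
where the first inequality discards the relative entropy of the two laws of the record. So this part of the drift is nonpositive.

By joint convexity, the contribution of $\delta\Rc$ is at most
\[
\delta\sum_j\big(D(\rho^{\{j\}^c}\|\gamma^{\{j\}^c})-D(\rho\|\gamma)\big)\leq-\delta D(\rho\|\gamma).
\]
Since $\gamma$ is a product, the last inequality is equivalent to $\sum_j(S(\rho)-S(\rho^{\{j\}^c}))\leq S(\rho)$. This follows from strong subadditivity and the chain rule for conditional entropy. We have shown that $F^{\rm free}\leq-\delta F$.

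It remains to bound $\|\log\gamma_j\|$, which is at most $\ell_j=-\log\det\gamma_j$. The terms of \eqref{eq:mixed} other than $\Kc$ act by congruences $\hat\gamma_j\mapsto K\hat\gamma_jK^*$, and contribute a bounded amount to the $\P$-drift of $\ell_j$. For the Lindblad generator $\Kc'=\Kc-\delta\Rc$ we have $\Tr(\gamma_j^{-1}\Kc'\gamma_j)\geq-C$. Hence the $\P$-drift of $\ell_j$ is at most
\[
C-\frac\delta d\Tr\gamma_j^{-1}\leq C-\frac\delta d\ell_j,
\]
and $\sup_t\E\ell_j(t)\leq C$. Integrating \eqref{eq:driftF}, we obtain $\EQ F(t)\leq e^{-\delta t}F(0)+C$. Since $F(0)\leq N\log d$, this proves the theorem.\hfill$\square$

\appendix

\section{Two deterministic estimates}\label{app:tech}

\begin{proof}[Proof of Lemma \ref{lem:entropy}]
Identify $\C\phi_j\oplus\phi_j^\perp$ with the zero- and one-particle sectors of the bosonic Fock space over $\phi_j^\perp$. This embeds the state space of the particles of $J$ in the Fock space over $\bigoplus_{j\in J}\phi_j^\perp$, and the annihilation operators restrict to the $b_{j,\mu}$. The one-body density matrix of $\rho^J_T$ is thus, up to transposition, a principal submatrix of the Gram matrix.

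Let $n_1,n_2,\dots$ be the number operators of its eigenmodes, in decreasing order of occupation. By interlacing, $\Tr(\rho_T^Jn_k)\leq\lambda_k$. Let $H=2\sum_k\log(k+1)n_k$. The Gibbs variational principle gives $S(\rho_T^J)\leq\Tr(\rho_T^JH)+\log\Tr e^{-H}$, and
\[
\Tr e^{-H}\leq\prod_{k\geq1}\big(1-(k+1)^{-2}\big)^{-1}=2 .\qedhere
\]
\end{proof}

The next proof uses two classical inequalities. By Bernstein's inequality, a polynomial of degree $n$ bounded by $1$ on $[0,1]$ is bounded by $r^n$ inside the ellipse with foci $0,1$ and sum of semi-axes $r/2$, for $r>1$. By duality this extends to polynomials with values in a Banach space. By the Carbery--Wright inequality \cite{cw}, a nonzero real polynomial $P$ of degree at most $n$ in any number of independent standard Gaussian variables satisfies ${\rm Prob}(|P|\leq t\|P\|_{L^1})\leq Cnt^{1/n}$, with $C$ universal.

\begin{proof}[Proof of Lemma \ref{lem:static}]
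If the lemma fails, there is a sequence of data satisfying the bound by $R$, with $|\zeta||\zeta'|>\varepsilon$ and $g_n\to0$ for every $n$.

Let $z_j$ be independent standard complex Gaussian vectors in $\phi_j^\perp$, and let $\Pi_j=|\phi_j+z_j\rangle\langle\phi_j+z_j|$. Then $\Pi_j$ has mean $\1$, and $\Pi_j-\1$ is centered. Set
\[
F(z)=\Big(\bigotimes_j(\phi_j+z_j),\zeta\Big),
\]
and define $F'$ from $\zeta'$ in the same way. The map $\zeta\mapsto F$ is an isometry into $L^2$. It sends the component $\zeta_k$ of $\zeta$ in $\{\Nc=k\}$ to the homogeneous part $F_k$ of degree $k$. Hence $\|F_k\|_{L^2}=|\zeta_k|\leq\sqrt Re^{-\alpha k/2}$, and likewise for $F'$.

We first show that $\|FF'\|_{L^1}\to0$. Consider the $L^1$-valued polynomial
\[
U(x)=\Big(\zeta',\bigotimes_j\big(\1+x(\Pi_j-\1)\big)\zeta\Big)=\sum_nx^nU_n,\qquad U(1)=\overline{F'}F .
\]
The coefficient $U_n$ is a sum of orthogonal random variables indexed by the sets $J$ of size $n$. So $\|U_n\|_{L^2}\leq C^ng_n\to0$.

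Let $U^{kl}$ be defined like $U$, with $\zeta_k,\zeta'_l$ in place of $\zeta,\zeta'$. By the first bound in \eqref{eq:g}, its degree is at most $k+l$. For $x\in[0,1]$, the tensor product above is a positive operator with mean $\1$, so $\|U^{kl}(x)\|_{L^1}\leq|\zeta_k||\zeta_l'|$ by the Cauchy--Schwarz inequality. Bernstein's inequality with $1<r<e^{\alpha/2}$ now shows that $U=\sum_{k,l}U^{kl}$ is bounded, uniformly along the sequence, inside a fixed ellipse containing $[0,1]$.

Pair $U$ with a function of modulus one that realizes $\|U(1)\|_{L^1}$. We obtain a bounded sequence of holomorphic functions, all of whose Taylor coefficients at $0$ tend to zero. By Montel's theorem it tends to zero at $x=1$. Thus $\|FF'\|_{L^1}\to0$.

Now pass to a subsequence along which all the $\|F_k\|_{L^2}$ and $\|F'_l\|_{L^2}$ converge. Because of the exponential tails and $|\zeta||\zeta'|>\varepsilon$, each of the two families has a nonzero limit. Let $k$ and $l$ be the smallest indices at which this happens. The homogeneous part of degree $k+l$ of $FF'$ is a Fourier coefficient of $\theta\mapsto FF'(e^{\i\theta}z)$, so it tends to zero in $L^1$. By minimality of $k$ and $l$, it equals $F_kF'_l+o(1)$ in $L^1$. Hence $\|F_kF_l'\|_{L^1}\to0$.

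But by the Carbery--Wright inequality for $|F_k|^2$ and $|F'_l|^2$, both $|F_k|$ and $|F'_l|$ exceed a fixed positive constant on an event of probability at least $1/2$. This is a contradiction.
\end{proof}

\section{Two qubit examples}

\subsection{Proof of Proposition \ref{prop:ising}}

Assumption (A) holds with $X=\ell\sigma^z$ and $B=\lambda\sigma^z/\ell$. By Section \ref{sec:area}, it suffices to prove \eqref{eq:stab}. Fix $j$, let $(x,y,z)$ be the Bloch vector of $p=p_j$, and let $r=(1-z^2)^{1/2}$. Then $qXpXq=\ell^2r^2q$, which degenerates at the two poles. We compensate for this with a weight.

All the terms in the equation for $p$, except $-\i[h_j,p]$, vanish at the poles and are therefore $O(r)$. The Hamiltonian term contributes $\omega(y^2-z^2)=-\omega+O(r)$ to the drift of $yz$. For $0<\theta<1$, the It\^o coefficients of $w=1+\theta yz\in[\frac12,\frac32]$ thus satisfy
\[
w^0=-\theta\omega+O(\theta r),\qquad w^j=O(\theta r),\qquad w^k=O(\theta r/N)\quad(k\neq j).
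\]
By Lemma \ref{lem:calc} and \eqref{eq:q},
\begin{align*}
\Gc(wq)&=w\,\Gc q+q\Big(w^0+\sum_{k=1}^Nw^kX_k\Big)q+\sum_{k\neq j}w^k\partial_kq\\
&\leq\Big(-\frac{\ell^2r^2}{2}-\theta\omega+C\theta r\Big)q+\frac CN .
\end{align*}
For $\theta$ small, the last bracket is at most $-\theta\omega/2$ for all $r$. Hence $\Gc(wq)\leq-\frac13\theta\omega\,wq+C/N$, which gives \eqref{eq:stab}.\hfill$\square$

\subsection{The McKean--Vlasov limit is not uniform in time}\label{app:failure}

Take $h_j=\sigma^z$, $V=4\sigma^x\otimes\sigma^x$, and the four channels $\sigma^x/2$, $\sigma^y/2$, $\sigma^z/2$ and $(\sigma^x+\i\sigma^y)/\sqrt2$. Assumption (C) holds. The mean of the McKean--Vlasov filter solves the Hartree--Lindblad equation \cite{guo}, which reads in Bloch coordinates
\[
\dot x=-2x-2y,\qquad\dot y=2x-2y-8xz,\qquad\dot z=2-3z+8xy .
\]
The state $\xi$ with Bloch vector $(\frac14,-\frac14,\frac12)$ is stationary. Let $\rho_0=\xi^{\otimes N}$.

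For fixed $N$, $\E\rho_t$ solves a Lindblad equation whose coupling operators generate the full matrix algebra. The semigroup is thus irreducible, and $\E\rho_t$ converges to its unique stationary state. That state is invariant under conjugation by $\prod_j\sigma_j^z$, so $\E\av{\sigma_1^x}_t\to0$.

For every $N$, the expected trace distance between $\rho_t^{\{1\}}$ and the McKean--Vlasov filter therefore has lower limit at least $1/4$ as $t\to\infty$. For the filter \eqref{eq:filter}, Theorem \ref{thm:uniform} and \eqref{eq:trace} bound the upper limit by $CN^{-1/2}$.

\end{document}
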